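\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\SU}{\mathrm{SU}(2)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The optimal Lieb--Schultz--Mattis gap]{The optimal gap in the higher-dimensional Lieb--Schultz--Mattis theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
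Hastings's extension of the Lieb--Schultz--Mattis theorem bounds the spectral gap of a half-integer spin system of linear size $L$ by $C\log L/L$, whereas the bound for chains is $C/L$. We show that the logarithm cannot be removed, and we find the best constant in front of it. On a cylinder of circumference $L$ with $M$ sites in each cross-section and Lieb--Robinson speed $v$, the gap at any non-integer filling is at most $(2v+o(1))\log M/L$ as $M\to\infty$ with $\log M=o(L)$. An exactly solvable $\SU$-invariant model attains this bound, and in every dimension $d\ge2$ it does so with couplings that are independent of the size of the system. The upper bound comes from smoothing the generator of the twist, with a kernel tuned to the scale as in Chill and Seifert's quantified form of Ingham's argument.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The theorem of Lieb, Schultz and Mattis \cite{LSM61} is one of the few general constraints on the low-lying spectrum of a quantum many-body system. It says that a conserved charge at fractional filling rules out a unique ground state with a uniform gap. It accounts for one half of Haldane's dichotomy for spin chains \cite{AL86}, and in higher dimensions it is a main reason for looking for spin liquids among antiferromagnets with half-integer spin. We shall use the form of the theorem given in \cite{YOA97}, in the following setting.

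Let $\Lambda=\ZZ_L\times Y$, where $Y$ is a set with $M$ elements. We call $\{x\}\times Y$ a \emph{column} and a set of consecutive columns an \emph{arc}. Each site $z\in\Lambda$ carries a finite-dimensional Hilbert space and a self-adjoint \emph{charge} $q_z$ with integer spectrum, both independent of the first coordinate of $z$. Let $Q_x$ be the total charge of column $x$, let $Q=\sum_xQ_x$, and let $\theta$ be the shift of observables by one column. Given $J\ge1$, a Hamiltonian $H=\sum_{Z\subseteq\Lambda}\Phi(Z)$ is said to be \emph{$J$-admissible} if
\begin{enumerate}[(i)]
\item each $\Phi(Z)$ is self-adjoint, is supported in $Z$ and commutes with $Q$, and $\theta(\Phi(Z))$ is the term belonging to the shifted set;
\item $\Phi(Z)=0$ unless $|Z|\le J$ and $Z$ lies in an arc of at most $J$ columns;
\item $\sum_{Z\ni z}\|\Phi(Z)\|\le J$ and $\|q_z\|\le J$ for all $z\in\Lambda$.
\end{enumerate}
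Fix an eigenvalue $N$ of $Q$ such that the \emph{filling} $\rho=N/L$ is not an integer. The shift permutes the joint eigenspaces of the $Q_x$ in $\ker(Q-N)$ and fixes none of them, so $\ker(Q-N)$ has dimension at least two. The \emph{gap at filling $\rho$} is the difference $\gamma$ of the two lowest eigenvalues of $H$ on this space, counted with multiplicity. If $\gamma>0$, we write $E$ for the lowest eigenvalue, $\psi$ for a corresponding unit eigenvector and $\langle A\rangle=\langle\psi,A\psi\rangle$. Then $\langle\theta(A)\rangle=\langle A\rangle$ for all $A$, and in particular $\langle Q_x\rangle=\rho$.

\begin{thm}\label{LSM}
If $H$ is $J$-admissible and $\rho\notin\ZZ$, then $\gamma\le CM/L$, where $C$ depends only on $J$.
\end{thm}

We recall the short proof, since our own argument grows out of it.

\begin{proof}
Suppose that $\gamma>0$ and let $U=\exp\big(\frac{2\pi\ii}{L}\sum_{x=0}^{L-1}xQ_x\big)$. As the charges are integers, $\theta(U)=U\e^{-2\pi\ii Q/L}$. Hence $\langle U\rangle=\e^{-2\pi\ii\rho}\langle U\rangle$, so both $U\psi$ and $U^*\psi$ are orthogonal to $\psi$. Integrality and conservation of charge also show that $U\Phi(Z)U^*=\e^{\ii B_Z}\Phi(Z)\e^{-\ii B_Z}$ and $U^*\Phi(Z)U=\e^{-\ii B_Z}\Phi(Z)\e^{\ii B_Z}$ for a self-adjoint $B_Z$ with $\|B_Z\|\le2\pi J^3/L$. The first-order terms cancel in the sum, and $\sum_Z\|\Phi(Z)\|\le JLM$, so
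$$2\gamma\le\langle UHU^*+U^*HU-2H\rangle\le4\sum_Z\|B_Z\|^2\|\Phi(Z)\|\le\frac{16\pi^2J^7M}{L},$$
as claimed.
\end{proof}

For a cube in dimension $d\ge2$ one has $M\approx L^{d-1}$, and Theorem~\ref{LSM} does not force the gap to close. Oshikawa \cite{Os00} proposed a flux-insertion argument for this case, under the assumption that the gap stays open while the flux is inserted. Hastings \cite{Ha04} removed that assumption, and a detailed proof was given by Nachtergaele and Sims \cite{NS07}; see also \cite{Ha05} for systems with a conserved charge. Their theorem states that a finite-range $\SU$-invariant system with half-integer total spin in each column and $M=O(L^{d-1})$ has a gap of size at most
\begin{equation}\label{Hastings}
C\,\frac{\log L}{L}.
\end{equation}
Later work has placed this result within a general index theory for systems whose gap is bounded below \cite{BBDF20}, and has made the finite-size errors in the quantisation of the Hall conductance exponentially small \cite{BDFW25}. To our knowledge, however, the order \eqref{Hastings} has never been improved, and it has remained open whether the logarithm is an artefact of the proof; see the discussion in \cite{NS09}. For comparison, a critical system with linear dispersion has a gap of order $1/L$ or smaller in any dimension.

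A logarithm of the same kind occurs in Tauberian theory. Ingham's proof of his Tauberian theorem writes a function $f$ as $f*\phi+(f-f*\phi)$, uses spectral information on the first term and uses the regularity of $f$ on the second. Chill and Seifert \cite{CS16} made this argument quantitative by tuning the smoothing to the scale under consideration. The first term then becomes exponentially small, the second is estimated through the derivative of $f$, and a logarithm appears when the exponential gain is set against a polynomial prefactor. In that setting the logarithm is known to be necessary \cite{BT10}. We use a similar decomposition for the orbit $t\mapsto\e^{\ii tH}A\e^{-\ii tH}$ of the generator $A$ of a twist. The gap controls the smoothed orbit, while the derivative of the orbit is a current, which is localised in space. Time and frequency exchange their roles, in that our kernel has compact support in time.

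In this article we determine the largest possible gap. Section~\ref{upper} shows that
\begin{equation}\label{main}
\gamma\le\frac{(2+\eta)\,v\log M+C_\eta}{L}
\end{equation}
for every $\eta>0$ and $\log M\le L/C_\eta$, where $v$ is any Lieb--Robinson speed in the periodic direction. This single estimate improves both Theorem~\ref{LSM} and \eqref{Hastings}, and it shows that the logarithm measures the width of the system and not its length. In Section~\ref{lower} we construct an $\SU$-invariant model with half-integer spins for which \eqref{main} is asymptotically an equality. Thus neither the logarithm nor the constant $2$ can be improved. In Section~\ref{fixed} we show that this happens even for one fixed interaction, in every dimension $d\ge2$.

Several ingredients are borrowed. Correcting the charge of a half-system near its two ends, and factorising the exponential of the corrected charge, goes back to \cite{Ha04}, and we use it in the form developed in \cite{BBDF20}. The kernel is Kaiser's window \cite{KS80}. The model is solved by Kitaev's method of conserved link variables \cite{Ki06}, of which other $\SU$-invariant versions are known \cite{YL11}, and it relies on the familiar fact that topological degeneracy is lifted by particles winding around the system \cite{WN90}.

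We write $\tau_t(A)=\e^{\ii tH}A\e^{-\ii tH}$, and we identify an arc with the set of its first coordinates. The distance between two columns is their distance in $\ZZ_L$. For a set $I$ of columns, $Q_I=\sum_{x\in I}Q_x$. The notation $a\lesssim a'$ means that $a\le Ca'$ for a constant $C$ whose dependence is specified in each proof. It never depends on $L$, $M$ or $\rho$.

\section{Main results}

The speed in \eqref{main} is defined as follows. Given $b,\mu,v>0$, we consider the estimate
\begin{equation}\label{LR}
\|[\tau_t(A),B]\|\le b\,LM\,\e^{\mu(v|t|-\ell)}\|A\|\|B\|,\quad t\in\RR,
\end{equation}
for all $A$ supported in an arc and all $B$ supported in the columns at distance at least $\ell$ from that arc. By the Lieb--Robinson bound \cite{LR72}, in the form of \cite[Theorem~1]{Ha10}, every $J$-admissible Hamiltonian satisfies \eqref{LR} with some $b,\mu,v$ depending only on $J$. A particular model may satisfy it with a much smaller $v$. We begin with the upper bound for the gap, and then turn to its optimality, first for size-dependent and then for fixed interactions.

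\subsection{The upper bound}\label{upper}

The following theorem holds for an arbitrary cross-section $Y$ and is uniform in the filling.

\begin{thm}\label{thm_upper}
Let $J\ge1$ and $b,\mu,v,\eta>0$. There exists $C\ge1$ with the following property. If $H$ is $J$-admissible and satisfies \eqref{LR}, if $\rho\notin\ZZ$ and if $\log M\le L/C$, then the gap at filling $\rho$ satisfies
$$\gamma\le\frac{(2+\eta)\,v\log M+C}{L}.$$
\end{thm}

\begin{rem}
For bounded $M$ we recover the order $1/L$ of Theorem~\ref{LSM}, and for $M\approx L^{d-1}$ we recover \eqref{Hastings} with the asymptotic constant $2(d-1)v$. If $M\to\infty$ but $\log M=o(\log L)$, the order of magnitude is better than in both earlier results. For instance, $M\approx\log L$ gives $\gamma=O(\log\log L/L)$.
\end{rem}

Two lemmas are needed. The first supplies the kernel. For a finite measure $w$ on $\RR$ let $\widehat w(\omega)=\int\e^{\ii\omega t}\,w(\dd t)$.

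\begin{lem}\label{kernel}
For all $\gamma,T>0$ there exists a probability measure $w$ on $[-T,T]$ such that
$$|\widehat w(\omega)|\le\frac{\gamma T}{\sinh(\gamma T)},\quad|\omega|\ge\gamma.$$
\end{lem}

\begin{proof}
Let $\sigma$ be normalised surface measure on the unit sphere of $\RR^3$. The identity $\int\e^{\ii\xi\cdot n}\,\sigma(\dd n)=\sin(\sqrt{\xi\cdot\xi})/\sqrt{\xi\cdot\xi}$ holds for $\xi\in\RR^3$, and hence for $\xi\in\CC^3$, both sides being entire. For $\xi=(\omega T,-\ii\gamma T,0)$ it reads
$$\int\e^{\ii\omega Tn_1}\e^{\gamma Tn_2}\,\sigma(\dd n)=\frac{\sin\big(T\sqrt{\omega^2-\gamma^2}\big)}{T\sqrt{\omega^2-\gamma^2}}.$$
The right-hand side equals $\sinh(\gamma T)/(\gamma T)$ at $\omega=0$ and has modulus at most $1$ for $|\omega|\ge\gamma$. So we may take $w$ to be the normalised image of $\e^{\gamma Tn_2}\sigma(\dd n)$ under the map $n\mapsto Tn_1$.
\end{proof}

The second lemma is a weak version of the clustering theorem \cite{HK06,NS06}. What matters here is that its first term has no prefactor depending on the size of the system.

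\begin{lem}\label{cluster}
Suppose that $\gamma>0$, and let $A,B$ be contractions which commute with each other and with $Q$. Then
$$|\langle AB\rangle-\langle A\rangle\langle B\rangle|\le\frac1{\gamma T}+T\sup_{|t|\le T}\big\|[\tau_t([H,A]),B]\big\|,\quad T>0.$$
\end{lem}

\begin{proof}
Let $F(t)=\langle[\tau_t(A),B]\rangle$. Then
$$F(t)-F(-t)=-2\ii\big\langle A\sin(t(H-E))B+B\sin(t(H-E))A\big\rangle.$$
For $\omega\ge0$ we have
$$\frac2\pi\int_0^\infty\frac{\sin(\gamma t)\sin(\omega t)}{\gamma t^2}\,\dd t=\min\{1,\omega/\gamma\},$$
and on $\ker(Q-N)$ this function of $H-E$ is the projection onto the orthogonal complement of $\psi$. Since $AB=BA$, it follows that
$$\langle AB\rangle-\langle A\rangle\langle B\rangle=\frac{\ii}{2\pi}\int_0^\infty\frac{\sin(\gamma t)}{\gamma t^2}\big(F(t)-F(-t)\big)\,\dd t.$$
On $(T,\infty)$ we use $|F|\le2$. On $(0,T]$ we use $|\sin(\gamma t)|\le\gamma t$ and $|F(t)-F(-t)|\le2t\sup_{[-T,T]}|F'|$. This gives the estimate.
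\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_upper}]
Fix $\varepsilon\in(0,1/32)$ such that $(1-\varepsilon)(1-16\varepsilon)(2+\eta)\ge2$. Implicit constants may depend on $J,b,\mu,v$ and $\varepsilon$. We may assume that $\gamma>0$. We may also assume that $L$ exceeds any given constant, because otherwise $M\le\e^L$ and $\gamma\le2\|H\|\le2JLM$ are bounded as well. In particular, let $\varepsilon L\ge2J+4$. Set
$$n=\lfloor\varepsilon L\rfloor,\quad r=\lfloor L/4\rfloor-2n,\quad p_0=\lfloor L/2\rfloor,\quad T=\frac{(1-16\varepsilon)L}{4v},$$
and let $I=\{-r,\dots,n+r\}$. Note that
\begin{equation}\label{margin}
r-J\ge vT+\varepsilon L.
\end{equation}
Let $p$ be an integer with $p_0\le p\le p_0+n$. Since $2r\le p_0-4n$, the arcs $I$ and $I+p$ are at distance at least $2n$ from each other.

Define $g:\ZZ\to[0,1]$ by $g(x)=0$ for $x\le0$, $g(x)=x/n$ for $0\le x\le n$ and $g(x)=1$ for $x\ge n$. Define $f:\ZZ_L\to[0,1]$ by $f(x)=g(x)-g(x-p)$ for $-r\le x<L-r$, and let
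$$A=\sum_{x\in\ZZ_L}f(x)Q_x,\qquad W=\sum_{x\in I}g(x)Q_x.$$
Then $\langle A\rangle=\rho\sum_xf(x)=\rho p$ and
\begin{equation}\label{A_split}
A=W+Q_{I'}+Q_{I+p}-\theta^p(W),
\end{equation}
where $I'=\{n+r+1,\dots,p-r-1\}$. With $w$ as in Lemma~\ref{kernel}, let
$$A_w=\int\tau_t(A)\,w(\dd t).$$
We estimate the action of $A_w$ on $\psi$ by means of the gap, and we locate $A_w-A$ by means of the derivative of the orbit.

The function $f$ has Lipschitz constant $1/n$. Given $Z$ with $\Phi(Z)\ne0$, subtract from $f$ one of its values on $Z$. By conservation of charge, $[A,[\Phi(Z),A]]=[B_Z,[\Phi(Z),B_Z]]$ for an operator $B_Z$ with $\|B_Z\|\le J^3/n$. The vector $(A-\rho p)\psi$ lies in $\ker(Q-N)$ and is orthogonal to $\psi$, so
$$\gamma\|(A-\rho p)\psi\|^2\le\langle A(H-E)A\rangle=\tfrac12\big\langle[A,[H,A]]\big\rangle\le\frac{2J^7LM}{n^2}\lesssim\frac ML.$$
Since $(A_w-\rho p)\psi=\widehat w(H-E)(A-\rho p)\psi$, we obtain
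\begin{equation}\label{smooth}
\|(A_w-\rho p)\psi\|\lesssim\frac{\gamma T}{\sinh(\gamma T)}\left(\frac{M}{\gamma L}\right)^{1/2}.
\end{equation}

A term $\Phi(Z)$ commutes with $A$ if $f$ is constant on $Z$, and otherwise $Z$ lies in $I$ or in $I+p$. Hence
$$\ii[H,A]=\JJ-\theta^p(\JJ),\quad\text{where}\quad\JJ=\sum_{Z\subseteq I\times Y}\ii[\Phi(Z),W].$$
The current $\JJ$ is self-adjoint, commutes with $Q$, is supported in the columns at distance at most $J$ from $\{0,\dots,n\}$, and satisfies $\|\JJ\|\le2J^3LM$. Integrating the derivative of $t\mapsto\tau_t(A)$ gives
$$A_w=A+K-\theta^p(K),\quad\text{where}\quad K=\int\!\int_0^t\tau_s(\JJ)\,\dd s\,w(\dd t).$$
Let $K_I$ be the normalised partial trace of $K$ over the columns outside $I$. Equivalently, $K_I$ is the Haar average of $UKU^*$ over the unitaries $U$ supported in those columns. By \eqref{LR} and \eqref{margin},
\begin{equation}\label{trunc}
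\|K-K_I\|\le T\,bLM\,\e^{-\mu\varepsilon L}\|\JJ\|\lesssim L^3M^2\e^{-\mu\varepsilon L}.
\end{equation}
The partial trace commutes with conjugation by the product unitaries $\e^{\ii\varphi Q}$, $\varphi\in\RR$. Thus the self-adjoint operator $G=W+K_I$ is supported in $I$ and commutes with $Q$, and hence with $Q_I$. It does not depend on $p$.

Now let $\bar A=A+K_I-\theta^p(K_I)$. By \eqref{A_split},
$$\bar A=G+Q_{I'}+Q_{I+p}-\theta^p(G).$$
The four terms commute, and the middle two have integer spectrum. Setting $V=\e^{2\pi\ii G}$, we therefore have the exact factorisation $\e^{2\pi\ii\bar A}=V\theta^p(V^*)$, and so
\begin{equation}\label{phase}
\big|\langle V\theta^p(V^*)\rangle-\e^{2\pi\ii\rho p}\big|\le2\pi\|(\bar A-\rho p)\psi\|\le2\pi\|(A_w-\rho p)\psi\|+4\pi\|K-K_I\|.
\end{equation}
The operator $[H,V]$ has norm at most $2JLM$ and is supported in an arc whose distance from $I+p$ is at least $2n-J\ge3\varepsilon L/2$. We apply Lemma~\ref{cluster} to $V$ and $\theta^p(V^*)$, with $\varepsilon L/(2v)$ in place of $T$. Using \eqref{LR} and the shift invariance of $\langle\cdot\rangle$, we find that
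\begin{equation}\label{fact}
\big|\langle V\theta^p(V^*)\rangle-|\langle V\rangle|^2\big|\lesssim\frac1{\gamma L}+L^3M^2\e^{-\mu\varepsilon L}.
\end{equation}
By \eqref{smooth}--\eqref{fact} there is a constant $C_1$ such that $|\e^{2\pi\ii\rho p}-|\langle V\rangle|^2|\le\Delta$ for all $p_0\le p\le p_0+n$, where
$$\Delta=C_1\left(\frac{\gamma T}{\sinh(\gamma T)}\left(\frac{M}{\gamma L}\right)^{1/2}+\frac1{\gamma L}+L^3M^2\e^{-\mu\varepsilon L}\right).$$
Comparing $p=p_0$ with $p=p_0+j$ shows that $|\e^{2\pi\ii\rho j}-1|\le2\Delta$ for $0\le j\le n$.

Let $\delta=\dist(\rho,\ZZ)$, so that $1/L\le\delta\le1/2$, and take $j=\min\{n,\lfloor1/(2\delta)\rfloor\}$. Then $\varepsilon/2\le j\delta\le1/2$, and hence $|\e^{2\pi\ii\rho j}-1|=2\sin(\pi j\delta)\ge2\varepsilon$. We conclude that $\Delta\ge\varepsilon$.

If $\log M\le\mu\varepsilon L/4$ and $L$ is large, the third term in $\Delta$ contributes at most $\varepsilon/3$. If $\gamma L\le3C_1/\varepsilon$ there is nothing to prove, and otherwise the second term also contributes at most $\varepsilon/3$. The first term then contributes at least $\varepsilon/3$, so that
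$$\e^{(1-\varepsilon)\gamma T}\lesssim\frac{\sinh(\gamma T)}{\gamma T}\lesssim M^{1/2}.$$
Taking logarithms and inserting the value of $T$ gives
$$\gamma L\le\frac{2v\log M}{(1-\varepsilon)(1-16\varepsilon)}+O(1),$$
which proves the theorem by our choice of $\varepsilon$.
\end{proof}

\begin{rem}
\begin{enumerate}[(a)]
\item The closest analogue of the procedure in \cite{CS16} is to take for $w$ the $k$-fold convolution of the uniform distribution on $[-T/k,T/k]$. Then $k$ integrations by parts give $|\widehat w(\omega)|\le(k/\gamma T)^k$ for $|\omega|\ge\gamma$, and the choice $k=\lfloor\gamma T/\e\rfloor$ leads to the theorem with $2\e$ in place of $2$. Lemma~\ref{kernel} removes the factor $\e$.
\item The constant $2$ can be read off from the proof. The two light cones fill the circle when $T=L/(4v)$, and the gain $\e^{-\gamma T}$ has to beat charge fluctuations of size $M^{1/2}$. It is essential that \eqref{smooth} estimates a vector. The operator norm of $A$ can be of order $LM$.
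\end{enumerate}
\end{rem}

We now specialise to spins. Suppose that each site $(x,y)$ carries a unitary representation of $\SU$, independent of $x$, whose irreducible components all have spin in $s_y+\ZZ$, where $s_y\in\{0,\frac12\}$. Let $q_{(x,y)}=S^3_{(x,y)}+s_y$. By a \emph{half-integer spin system} we mean a $J$-admissible Hamiltonian whose terms are $\SU$-invariant, with $L$ even and $\sum_ys_y\notin\ZZ$. Its \emph{spectral gap} $\Gamma$ is the difference of the two lowest eigenvalues of $H$ on the whole Hilbert space, counted with multiplicity.

\begin{cor}\label{cor_spin}
The bound in Theorem~\ref{thm_upper} holds for the spectral gap $\Gamma$ of a half-integer spin system. Moreover, for all $L$ and $M$,
\begin{equation}\label{order}
\Gamma\le C'\min\left\{1,\frac{\log(2M)}{L}\right\},
\end{equation}
where $C'$ depends only on $J$.
\end{cor}

\begin{proof}
Since $L$ is even, every multiplet has integer spin and therefore meets the kernel of $\sum_zS_z^3$. This kernel is the sector of filling $\rho=\sum_ys_y\notin\ZZ$. It contains a ground state, so $\Gamma\le\gamma$, and the first claim follows.

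For \eqref{order} it remains to show that $\Gamma\le2J$. Choose a site of dimension at least two, and let $U$ be a cyclic permutation of an eigenbasis of the reduced density matrix of a ground state at that site. Then $U$ maps the ground state to an orthogonal vector, and $\|U^*HU-H\|\le2J$.
\end{proof}

\subsection{The lower bound}\label{lower}

In this section we construct half-integer spin systems with the largest possible gap. The model consists of $M$ chains of spin-$\frac12$ fermions of small mass $m$, all coupled to the same static $\ZZ_2$ gauge field. The two low-lying states required by Corollary~\ref{cor_spin} differ in the holonomy of the gauge field around the cylinder. Each chain separates their energies by a small amount, and the $M$ contributions have the same sign.

Let $d\ge2$, let $L\ge4$ be even and let $Y=\{1,\dots,n_2\}\times\dots\times\{1,\dots,n_d\}$. We give $\Lambda$ its nearest-neighbour edges, with open boundary conditions in $Y$. Edges in the first direction are called \emph{horizontal}, a set $\ZZ_L\times\{y\}$ is a \emph{row}, and a \emph{plaquette} is a unit square spanned by two different coordinate directions. To each site $z$ we attach the fermionic annihilation operators
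$$c_{z\sigma}\quad\text{and}\quad a_{z,\pm j,\sigma},\qquad1\le j\le d,\ \sigma\in\{\uparrow,\downarrow\},$$
which act on a Fock space $\FF$. The group $\SU$ acts on the index $\sigma$. Let $P_z$ be the fermion parity at $z$. The Hilbert space of the model is
$$\HH=\{\xi\in\FF:P_z\xi=-\xi\text{ for all }z\in\Lambda\}.$$

This is an ordinary spin system. Indeed, $\FF$ is the tensor product of the Fock spaces of the sites, so $\HH=\bigotimes_z\HH_z$, where $\HH_z$ is the odd subspace at $z$. A monomial in the fermion operators which commutes with every $P_z$ is, up to sign, a product of even monomials each acting on a single factor. Thus a polynomial in the fermion operators at the sites of $Z$ which commutes with every $P_z$ restricts to an operator on $\HH$ supported in $Z$. Conversely, every operator on $\HH$ supported in $Z$ is the restriction of such a polynomial with the same norm. The element $-1\in\SU$ acts at $z$ as $P_z$, so $\HH_z$ contains half-integer spins only.

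For an edge $e=\{z,z'\}$, where $z'$ is the successor of $z$ in direction $j$, let
$$t_e=\sum_\sigma\big(a_{z,+j,\sigma}^*a_{z',-j,\sigma}+a_{z',-j,\sigma}^*a_{z,+j,\sigma}\big),\qquad u_e=\tfrac16(t_e^3-t_e).$$
On the Fock space of the four modes involved, $t_e$ has the eigenvalues $0,\pm1,\pm2$. The eigenvalues $\pm2$ are simple, and their eigenvectors contain two fermions. Hence $u_e$ equals $\pm1$ on these two vectors and vanishes on their orthogonal complement. The operators $u_e$ are $\SU$-invariant, and they commute with each other and with all $c_{z\sigma}$. Moreover, $u_e$ anticommutes with $P_z$ if $z\in e$ and commutes with it otherwise. Given \emph{masses} $m_y\in(0,1]$, $y\in Y$, we define $H=H_{\mathrm m}+H_{\mathrm g}$ by
\begin{equation}\label{model}
\begin{aligned}
H_{\mathrm m}&=\sum_{\substack{e=\{z,z'\}\\\text{horizontal}}}u_e\sum_\sigma\big(c_{z\sigma}^*c_{z'\sigma}+c_{z'\sigma}^*c_{z\sigma}\big)+\sum_{z=(x,y)}m_y\big(c_{z\uparrow}^*c_{z\downarrow}^*+c_{z\downarrow}c_{z\uparrow}\big),\\
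H_{\mathrm g}&=3\sum_e(1-u_e^2)+\sum_{\square}\Big(1-\prod_{e\in\square}u_e\Big)+N_\partial.
\end{aligned}
\end{equation}
Here $\square$ runs over the plaquettes, and $N_\partial$ counts the fermions in those $a$-modes at the boundary which belong to no edge of $\Lambda$. We write $N_\partial$ as the sum over all sites of the number of $a$-fermions at the site, minus the sum over all edges of the number of fermions in the four modes of the edge. In this way no term refers to the boundary.

Every term in \eqref{model} is $\SU$-invariant and commutes with all $P_z$. So $H$ acts on $\HH$, it is $J$-admissible for some $J$ depending only on $d$, and it is a half-integer spin system whenever $M$ is odd.

\begin{thm}\label{thm_lower}
The following hold for the Hamiltonian \eqref{model} on $\HH$.
\begin{enumerate}[(a)]
\item\label{gap_part} The ground state is unique, and
$$\Gamma\ge\min\bigg\{1,\ 2\min_{y\in Y}m_y,\ \frac5L\sum_{y\in Y}\e^{-m_yL/2}\bigg\}.$$
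\item\label{speed_part} For every $\mu>0$, the estimate \eqref{LR} holds with $v=2\sinh(\mu)/\mu$ and a constant $b$ depending only on $\mu$. In particular, $v$ may be taken arbitrarily close to $2$.
\end{enumerate}
\end{thm}

The proof rests on a calculation for a single row. Given $m>0$ and numbers $u_x\in\{\pm1\}$, $x\in\ZZ_L$, let $h$ be the symmetric $L\times L$ matrix with entries $h_{x,x+1}=h_{x+1,x}=u_x$ and no other non-zero entries, and let
$$H_{\mathrm{row}}=\sum_{x,x',\sigma}h_{xx'}c_{x\sigma}^*c_{x'\sigma}+m\sum_x\big(c_{x\uparrow}^*c_{x\downarrow}^*+c_{x\downarrow}c_{x\uparrow}\big).$$
We call $s=\prod_xu_x$ the \emph{holonomy}, and we set $s_*=-(-1)^{L/2}$.

\begin{lem}\label{row}
The operator $H_{\mathrm{row}}$ is a free-fermion Hamiltonian with a unique ground state, which has even parity, and each quasi-particle has energy at least $m$. The ground-state energy $E_m(s)$ depends on $(u_x)$ only through $s$, and
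$$E_m(-s_*)-E_m(s_*)\ge\frac{16}{\pi L}\,\e^{-mL/2}.$$
\end{lem}

\begin{proof}
Let $\Psi_x=(c_{x\uparrow},c_{x\downarrow}^*)^{\mathsf T}$. Since $\Tr h=0$,
\begin{equation}\label{Nambu}
H_{\mathrm{row}}=\Psi^*\mathfrak h\Psi,\qquad\mathfrak h=\begin{pmatrix}h&m\\m&-h\end{pmatrix}.
\end{equation}
The eigenvalues of $\mathfrak h$ are $\pm(\lambda^2+m^2)^{1/2}$, where $\lambda$ runs over the eigenvalues of $h$. The unique ground state fills the $L$ negative modes, so its energy is $-\Tr(h^2+m^2)^{1/2}$, and adding or removing a mode costs at least $m$. In the ground state $\Psi^*\Psi=L$. This means that the numbers of $\uparrow$ and $\downarrow$ fermions agree, so the parity is even.

The eigenvalues of $h$ are $\omega+\omega^{-1}$, where $\omega$ runs over the solutions of $\omega^L=s$. Therefore $\det(\zeta+\zeta^{-1}-h)=\zeta^L+\zeta^{-L}-2s$ for $\zeta\ne0$. Taking $\zeta=\ii\e^\kappa$ with $\kappa>0$, and squaring the modulus, we get
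$$\det(h^2+4\sinh^2\kappa)=4\big(\cosh(L\kappa)+ss_*\big)^2.$$
Define $\kappa(\xi)>0$ by $2\sinh\kappa(\xi)=(m^2+\xi^2)^{1/2}$. The identity
$$\sqrt\alpha-\sqrt\beta=\frac1\pi\int_0^\infty\log\frac{\alpha+\xi^2}{\beta+\xi^2}\,\dd\xi,\quad\alpha,\beta>0,$$
now gives
$$E_m(-s_*)-E_m(s_*)=\frac4\pi\int_0^\infty\log\coth\frac{L\kappa(\xi)}2\,\dd\xi.$$
Since $\log\coth(t/2)\ge2\e^{-t}$ for $t>0$ and $\kappa(\xi)\le(m+\xi)/2$, the integral is at least $4L^{-1}\e^{-mL/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_lower}]
We start with \eqref{gap_part}. The operators $u_e$ commute with $H$, so their joint eigenspaces $\FF_u\subseteq\FF$ are invariant. Here $u$ runs over the functions from the edges to $\{0,\pm1\}$. Call $u$ \emph{flat} if it has no zeros and its product around every plaquette is $1$. Let $E_0=\sum_yE_{m_y}(s_*)$.

Suppose first that $u$ is not flat. On $\FF_u$ the operator $H_{\mathrm m}$ is a sum of independent row Hamiltonians. Replacing a zero on a horizontal edge by $1$ changes it by an operator of norm $2$. If $u$ has $k$ zeros, Lemma~\ref{row} therefore gives $H_{\mathrm m}\ge E_0-2k$ on $\FF_u$. On the other hand, $H_{\mathrm g}\ge3k$ on $\FF_u$, and $H_{\mathrm g}\ge2$ there if $k=0$. In either case $H\ge E_0+1$ on $\FF_u$.

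If $u$ is flat, then all rows have the same holonomy, because $Y$ is connected. If this holonomy is $-s_*$, then Lemma~\ref{row} shows that $H\ge E_0+5L^{-1}\sum_y\e^{-m_yL/2}$ on $\FF_u$.

It remains to consider the set $\mathcal U$ of flat configurations with holonomy $s_*$. The operator $P_z$ maps $\FF_u$ onto the eigenspace in which the signs on the edges at $z$ are reversed. As $Y$ is a box, $\mathcal U$ is a single orbit under these sign changes. As $\Lambda$ is connected, the only non-trivial product of the $P_z$ which fixes a configuration in $\mathcal U$ is the total parity $P=\prod_zP_z$. On $\HH$ we have $P=(-1)^{LM}=1$.

Fix $u\in\mathcal U$. A vector in $\HH\cap\bigoplus_{u'\in\mathcal U}\FF_{u'}$ is determined by its component in $\FF_u$, and this component has even total parity. Conversely, every $\xi\in\FF_u$ with $P\xi=\xi$ is the component of the vector $\frac12\prod_z(1-P_z)\xi\in\HH$. So the spectrum of $H$ on this part of $\HH$, with multiplicities, is its spectrum on the even subspace of $\FF_u$.

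In $\FF_u$ the modes of each edge are in a fixed state with two fermions, and $H$ acts as $N_\partial$ plus the sum of the row Hamiltonians. By Lemma~\ref{row} there is a unique state of lowest energy $E_0$, and it is even. Every other even eigenstate in the quasi-particle basis contains a boundary fermion or at least two quasi-particles, and so has energy at least $E_0+\min\{1,2\min_ym_y\}$. The three cases together prove \eqref{gap_part}.

We turn to \eqref{speed_part}, where implicit constants depend only on $\mu$. We may assume that $\ell\ge3$ is an integer. Let $A$ and $B$ be as in \eqref{LR}, with $A$ supported in the arc $I$ and $\|A\|=1$, and extend both to $\FF$ as described above. Then $A$ commutes with all fermion operators outside $I$. Let $D(x)$ be the distance of column $x$ from $I$.

Fix a row and define $\Psi_x$ as in the proof of Lemma~\ref{row}. The $u_e$ are constants of motion, and $H_{\mathrm g}$ commutes with $\Psi_x$. Hence
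$$\frac{\dd}{\dd t}\tau_t(\Psi_x)=-\ii\sum_{x'}\mathfrak h_{xx'}\tau_t(\Psi_{x'}),$$
where $\mathfrak h$ is the matrix in \eqref{Nambu} with the operators $u_e$ in place of the numbers $u_x$. If $D(x)\ge2$, then $A$ commutes with the entries $\mathfrak h_{xx'}$. Thus $X_x(t)=[A,\tau_t(\Psi_x)]$ satisfies the same equation at these $x$, with $X_x(0)=0$. Let $\mathfrak h_0$ be the compression of $\mathfrak h$ to $\ell^2(\{D\ge2\};\CC^2\otimes\FF)$. Then
$$X'(t)=-\ii\mathfrak h_0X(t)+R(t),$$
where $R(t)$ collects the terms with $D(x')=1$. It has norm $\lesssim1$ and is supported where $D(x)=2$.

The operator $\mathfrak h_0$ is self-adjoint and block tridiagonal, with off-diagonal blocks of norm at most $1$. So the imaginary part of $\e^{\mu D}\mathfrak h_0\e^{-\mu D}$ has norm at most $2\sinh\mu=\mu v$, and therefore $\|\e^{\mu D}\e^{-\ii t\mathfrak h_0}\e^{-\mu D}\|\le\e^{\mu v|t|}$. Duhamel's formula yields
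\begin{equation}\label{single}
\|X_x(t)\|\lesssim\e^{\mu(v|t|-D(x))},\quad D(x)\ge2,
\end{equation}
and the same holds with $A^*$ in place of $A$.

Let $H'$ be obtained from $H$ by deleting the hopping terms of $H_{\mathrm m}$ which join a column with $D=\ell-1$ to one with $D=\ell$, and let $\tau'$ be its dynamics. At most $2M$ terms are deleted. The operators $u_e$ occurring in them commute with $\tau_t(A)$, so \eqref{single} gives $\|[H-H',\tau_t(A)]\|\lesssim M\e^{\mu(v|t|-\ell)}$. By Duhamel's formula again,
$$\|\tau_t(A)-\tau'_t(A)\|\lesssim M\e^{\mu(v|t|-\ell)}.$$
Finally, the summands of $H_{\mathrm g}$ in \eqref{model}, with $N_\partial$ regarded as a sum of on-site terms, commute with each other and with every term of $H_{\mathrm m}$. Each involves at most two adjacent columns, so the evolution under $H_{\mathrm g}$ enlarges the support of $A$ by at most one column on each side. The remaining terms of $H'$ do not connect $\{D<\ell\}$ to $\{D\ge\ell\}$. Hence $\tau'_t(A)$ commutes with $B$, and \eqref{LR} follows.
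\end{proof}

Taking all masses equal shows that the results of Section~\ref{upper} are optimal for every shape of the system.

\begin{ex}\label{ex_const}
Let $d=2$, let $L\ge4$ be even and let $M$ be odd. Define $a>0$ by $a\e^a=M$, and let $m_y=\min\{1,2a/L\}$ for all $y$. Then $\sum_y\e^{-m_yL/2}\ge a$, so Theorem~\ref{thm_lower} gives
$$\Gamma\ge\min\{1,4a/L\}.$$
Since $a$ is bounded below by a constant multiple of $\log(2M)$, the estimate \eqref{order} gives the correct order of the largest possible gap for all such $L$ and $M$.

If $M\to\infty$ and $\log M=o(L)$, then $a\sim\log M$. Combining the lower bound with Corollary~\ref{cor_spin}, and letting $v\to2$ and $\eta\to0$, we obtain
$$\Gamma\sim\frac{4\log M}{L}.$$
As $v$ can be taken arbitrarily close to $2$, the constant $2$ in Theorem~\ref{thm_upper} cannot be replaced by any smaller number.
\end{ex}

\begin{rem}\label{spin_half}
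The lower bound for the gap can also be realised using spins $\frac12$ only. For a large odd $k$, depending only on $d$, there is an $\SU$-equivariant isometry $\iota$ from $\HH_z$ into $(\CC^2)^{\otimes k}$. Replace each site by $k$ spins in the same column, and transport each $\Phi(Z)$ by the isometries at the sites of $Z$. Then add the term $(J+1)(1-\iota\iota^*)$ at every site. The projections $\iota\iota^*$ commute with the new Hamiltonian. If they vanish at exactly $j$ sites, then the terms $\Phi(Z)$ meeting these sites act as zero, and the energy is at least $E_0-Jj+(J+1)j$. So the ground state is still unique, and the gap is at least $\min\{1,\Gamma\}$.
\end{rem}

\subsection{A size-independent interaction}\label{fixed}

The mass in Example~\ref{ex_const} depends on the size of the system. One might therefore still hope that each individual interaction has a gap of order $O(1/L)$, with a constant depending on the interaction. This is not the case.

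\begin{thm}\label{thm_fixed}
Let $d\ge2$. There exists a bounded $\SU$-invariant interaction on $\ZZ\times\NN^{d-1}$ with the following properties.
\begin{enumerate}[(a)]
\item Every site carries the same representation, with half-integer spins only. The terms are supported on sites, edges and plaquettes, and the interaction is invariant under translations in the first direction.
\item For every even $L\ge4$, its Hamiltonian on $\ZZ_L\times\{1,\dots,L+1\}^{d-1}$ is a half-integer spin system with a unique ground state. It satisfies \eqref{LR} for every $v>2$, with $b$ and $\mu$ independent of $L$.
\item The spectral gap of this Hamiltonian satisfies
$$\Gamma_L\sim4(d-1)\frac{\log L}{L},\quad L\to\infty.$$
\end{enumerate}
\end{thm}

\begin{proof}
Let
$$m(k)=\frac2k\big((d-1)\log k-3\log\log k\big),\quad k\ge k_0,$$
where $k_0$ is so large that, on $[k_0,\infty)$, the function $m$ is decreasing with values in $(0,1]$ and $km(k)$ is increasing. Set $m(k)=m(k_0)$ for $k<k_0$. We take the terms in \eqref{model} with $m_y=m(|y|_\infty)$. These do not depend on $L$, and (a) and (b) follow from the construction and Theorem~\ref{thm_lower}.

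Let $n=L+1$ be large, so that $M=n^{d-1}$. At least $M/\log n$ points $y\in Y$ satisfy $|y|_\infty\ge n-n/\log n$. For each of them,
$$\frac{m_yL}2\le\Big(1-\frac1{\log n}\Big)^{-1}\frac{n\,m(n)}2\le(d-1)\log n-3\log\log n+O(1).$$
Hence $\sum_y\e^{-m_yL/2}$ is at least a constant multiple of $(\log n)^2$. For large $L$ the minimum in Theorem~\ref{thm_lower}\eqref{gap_part} is therefore $2m(n)$, and $2m(n)\sim4(d-1)\log L/L$. The matching upper bound follows from Corollary~\ref{cor_spin} on letting $v\to2$ and $\eta\to0$.
\end{proof}

\begin{rem}
The theorem of Hastings and of Nachtergaele and Sims assumes translation invariance in the periodic direction only. Theorem~\ref{thm_fixed} thus shows that the order \eqref{Hastings} is optimal, and by Remark~\ref{spin_half} this remains true for spins $\frac12$. The interaction in Example~\ref{ex_const} is invariant under all translations but depends on the size, while the one in Theorem~\ref{thm_fixed} is fixed but varies in the transverse directions. We do not know whether the logarithm can occur on cubes for a fixed interaction which is invariant under all translations.
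\end{rem}

\end{document}
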